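\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\dc}{d_{\mathcal C}}
\newcommand{\Ci}{\mathcal C_\infty}
\newcommand{\mup}{\mu_{\mathrm{pol}}}
\newcommand{\con}{\leftrightarrow}
\newcommand{\ncon}{\nleftrightarrow}

\title{A shape theorem for the linear phase of degree-dependent first passage percolation on spatial random graphs}
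\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study first passage percolation on Scale-Free Percolation and on Geometric Inhomogeneous Random Graphs, where the cost of an edge is an iid factor times the $\mu$-th power of the product of its endpoint weights. Komj\'athy, Lapinskas, Lengler and Schaller found a phase in which the cost-distance $\dc(0,x)$ is at least linear in $|x|$. They proved a linear upper bound, with a different constant, in dimension $d\ge2$ for degree exponent $\tau<3$. We replace the two constants by a single norm $\varphi$. The ratio $\dc(0,x)/\varphi(x)$ tends to $1$ in probability, the lower bound holds almost surely for all distant vertices at once, and rescaled cost-balls converge almost surely to the unit ball of $\varphi$. This holds for $\tau<3$ in every dimension, including $d=1$, and for $\tau\ge3$ and $d\ge2$ at every supercritical density. It needs no moment condition on the costs and no lattice symmetry of the connection probability. We also find a further transition at $\mu=(\tau-1)/d$, where the upper bound stops being uniform in $x$. Finally, for pure power laws we show that distances are already sublinear on the boundary of the phase, and that they can be superlinear when $d=1$ and $\tau=3$.
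\end{abstract}

\section{Introduction}

In degree-dependent first passage percolation (1-FPP), an edge $uv$ of a spatial random graph is crossed in time $L_{uv}(W_uW_v)^\mu$. The factors $L_{uv}$ are iid. The weight $W_u$ is of the order of the expected degree of $u$ and follows a power law with exponent $\tau$, and $\mu$ says how strongly hubs are slowed down. The process was introduced in \cite{KLL}. By that paper and the work of Komj\'athy, Lapinskas, Lengler and Schaller \cite{KLLS,KLLS2}, for $\tau\in(2,3)$ the time $\dc(0,x)$ needed to reach a distant vertex can be tight, at most polylogarithmic, polynomial, or linear in $|x|$, in order of increasing $\mu$. This paper is about the last phase.

For an explicit set of parameters, recalled in Assumption~\ref{as:lin}, it is shown in \cite{KLLS} that $\dc(0,x)\ge\kappa_1|x|$ for all distant $x$. An upper bound $\kappa_2|x|$ is proved there when $\tau<3$ and $d\ge2$. In dimension one the known upper bound is $|x|^{1+o(1)}$ \cite{KLLS2}. The upper bound for $\tau>3$ at arbitrary supercritical density is left open in \cite{KLLS}, and so is the behaviour on the phase boundaries. We prove the following, see also Table~\ref{tab}.
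\begin{enumerate}[(i)]
\item In the linear phase $\dc(0,x)$ is \emph{asymptotic to a norm} $\varphi(x)$, and cost-balls have a limit shape. This includes $d=1$ for $\tau<3$, and all supercritical densities for $\tau\ge3$, $d\ge2$.
\item The sharp lower bound holds for all distant vertices simultaneously. For light-tailed $L$ the sharp upper bound does so if $\mu<(\tau-1)/d$, and this threshold cannot be raised.
\item For pure power laws, the parameter set of \cite{KLLS} is exactly the linear phase: outside it, and in particular on its boundary, $\dc(0,x)=o(|x|)$.
\item The case $d=1$, $\tau=3$ is a true exception. There $\dc(0,x)$ can exceed any given power of $|x|$ when $\mu$ is large.
\end{enumerate}

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
Parameters & Known \cite{KLLS,KLLS2} & This paper\\
\hline\hline
$\tau<3$, $d\ge2$, $\mu>\mup$ & $\Theta(|x|)$ & $(1+o(1))\varphi(x)$\\
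$\tau<3$, $d=1$, $\mu>\mup$ & between $\kappa|x|$ and $|x|^{1+o(1)}$ & $(1+o(1))\varphi(x)$\\
$\tau=3$, $d\ge2$, $\mu>\mup$ & at least $\kappa|x|$ & $(1+o(1))\varphi(x)$\\
$\tau>3$, $d\ge2$, $\mu\ge0$ & at least $\kappa|x|$ & $(1+o(1))\varphi(x)$\\
\hline
$\tau<3$, $d\ge1$, $\mu=\mup$ & $|x|^{1+o(1)}$ & $o(|x|)$\\
$\tau=3$, $d=1$, $\mu$ large & at least $\kappa|x|$ & can be superlinear\\
\hline
\end{tabular}
\caption{The cost-distance $\dc(0,x)$ in the infinite component, for $\alpha>2$. The last two rows refer to pure power laws. The value $\mup$ is defined in \eqref{eq:mup}.}\label{tab}
\end{table}

\textbf{Shape theorems in other models.}
For iid costs on $\Z^d$ the shape theorem is due to Cox and Durrett \cite{CD}. Versions on supercritical percolation clusters were proved by Garet and Marchand \cite{GaM} and by Cerf and Th\'eret \cite{CT}. From these papers we take the device of measuring times between well-connected proxies. The closest result with long edges is B\"aumler's shape theorem for the graph distance in long-range percolation with independent edges \cite{Ba}. Chatterjee and Dey \cite{ChD} treat long-range first passage percolation on the complete graph on $\Z^d$, and a version of that model with vertex weights is studied in \cite{CDK}. Linear lower bounds for graph distances with a non-sharp constant go back to Berger \cite{Be}, see also \cite{Lu}.

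\subsection{Main methodological contributions}

\emph{Lower bounds.} We construct a stationary set of low-weight vertices, the \emph{backbone}, on which an ergodic theorem produces $\varphi$. This alone says nothing about exceptional vertices, which might be reached early along a cheap path that avoids the backbone. We therefore build the backbone only from edges that are short relative to their endpoint weights. The longer edges into it remain independent of it and of all paths avoiding it, and we use them to attach every long cheap path to the backbone at negligible cost.

\emph{Upper bounds.} For $\tau<3$ the backbone comes from paths of increasing weight, a device also used in \cite{KLLS2}. For $\tau\ge3$ we need a renormalisation in the spirit of Grimmett and Marstrand \cite{GM}. We follow the scheme of Kozma and Nitzan \cite{KN}, also used in \cite{OAI}: a gluing estimate, followed by an exploration which keeps a conditional connection probability high. Two further ingredients are needed. First, we have no lattice symmetry and edges are unbounded. Martineau and Tassion \cite{MT} handled missing symmetry at bounded range by adapting the shape of the boxes. We grow a convex body greedily until long edges become likely, and obtain $d$ independent directions of travel. Second, exploring a cluster biases the unexplored weights. We prove a gluing lemma that tolerates this by sprinkling vertices instead of edges.

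\subsection{Graph Models}

\begin{definition}[SFP, IGIRG, GIRG]
Let $d\ge1$, $\tau>2$ and $\alpha\in(1,\infty)$. The vertex set $\cV$ of the graph $G$ is $\Z^d$ for \emph{Scale-Free Percolation} (SFP), and a Poisson process of unit intensity on $\R^d$ for the \emph{Infinite Geometric Inhomogeneous Random Graph} (IGIRG). Vertices carry iid weights $W_v\ge1$ with $\pr(W>w)=\ell(w)w^{1-\tau}$, where $\ell$ is slowly varying. Given these, each pair $uv$ is independently an edge with probability $h(u,v)$. This is a measurable function of $(u-v,W_u,W_v)$ with $h(u,v)=h(v,u)$ and
\[
\underline c\,g(u,v)\le h(u,v)\le\overline c\,g(u,v),\qquad g(u,v):=\min\{1,W_uW_v/|u-v|^d\}^\alpha ,
\]
for constants $\underline c,\overline c>0$. We call SFP \emph{classical} if $h(u,v)=1-\exp(-\lambda(W_uW_v/|u-v|^d)^\alpha)$ for some $\lambda>0$, which is the model of \cite{DHH}. The finite \emph{GIRG} $G_n$ \cite{BKL} is the subgraph of IGIRG induced by the centred cube $Q_n$ of volume $n$.
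\end{definition}

\begin{definition}[1-FPP]
Let $\mu\ge0$ and let $L_{uv}$ be iid copies of a random variable $L\in[0,\infty)$. The edge $uv$ has \emph{cost} $\cC(uv):=L_{uv}(W_uW_v)^\mu$. The \emph{cost-distance} $\dc(u,v)$ is the infimum of the total cost over all paths from $u$ to $v$, and $\mathcal B^{\cC}_t:=\{v\in\cV:\dc(0,v)\le t\}$.
\end{definition}

In IGIRG, statements about given locations $0$ and $x$ refer to the graph with vertices of independent weights added there. There is at most one infinite component \cite{GKN,CL}. We call it $\Ci$ and put $\theta:=\pr(0\in\Ci)$. For $\tau\le3$ we use the condition from \cite{KLLS} that, for some $\beta,c_1,c_2,t_0>0$,
\begin{equation}\label{eq:L}
c_1t^\beta\le\pr(L\le t)\le c_2t^\beta\qquad\text{for }0\le t\le t_0,
\end{equation}
and when $\alpha>2$ we set
\begin{equation}\label{eq:mup}
\beta_*:=\min\{\beta,d(\alpha-2)\},\qquad \mup:=\frac1d+\frac{3-\tau}{\beta_*}.
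\end{equation}

\begin{assumption}[Linear phase]\label{as:lin}
We have $\alpha>2$, and one of the following holds: $\tau>3$ and $\pr(L>0)=1$; or $\tau\in(2,3]$, $L$ satisfies \eqref{eq:L}, and $\mu>\mup$.
\end{assumption}

Give each vertex an independent \emph{label}, uniform in $[0,1]$, and let $G_p$ be the subgraph induced by labels at most $p$. We call $G$ \emph{supercritical} if $G_p$ has an infinite component for some $p<1$. For IGIRG this says that the intensity exceeds the critical intensity.

\begin{assumption}[Percolation]\label{as:perc}
One of the following holds.
\begin{enumerate}
\item[(P1)] $d\ge1$ and $\tau\in(2,3)$.
\item[(P2)] $d\ge2$ and $G$ is supercritical.
\item[(P3)] $d\ge2$, $G$ is an IGIRG or a classical SFP, and $G$ has an infinite component.
\end{enumerate}
\end{assumption}

\subsection{Results}

Our starting point, and the only result of \cite{KLLS} that we use, is the following.

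\begin{theorem}[{\cite[Theorem 1.12(2)]{KLLS}}]\label{thm:old}
Under Assumption~\ref{as:lin} there is $\kappa>0$ such that almost surely $\dc(0,x)\ge\kappa|x|$ for all but finitely many $x\in\cV$.
\end{theorem}

Our main result identifies the sharp constant in each direction and matches it from above.

\begin{theorem}[Shape theorem]\label{thm:shape}
Consider 1-FPP on IGIRG or SFP under Assumptions~\ref{as:lin} and~\ref{as:perc}. There is a deterministic norm $\varphi$ on $\R^d$ with the following properties.
\begin{enumerate}[(a)]
\item For every $\eps>0$,
\[
\lim_{|x|\to\infty}\pr\big(|\dc(0,x)/\varphi(x)-1|>\eps\ \big|\ 0,x\in\Ci\big)=0 .
\]
\item Almost surely on $\{0\in\Ci\}$,
\[
\liminf_{x\in\cV,\,|x|\to\infty}\dc(0,x)/\varphi(x)=1 .
\]
\item Almost surely on $\{0\in\Ci\}$, as $t\to\infty$, the set $t^{-1}\mathcal B_t^{\cC}$ converges to $\{\varphi\le1\}$ in Hausdorff distance, and $t^{-d}|\mathcal B^{\cC}_t|\to\theta\,\mathrm{Vol}\{\varphi\le1\}$.
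\end{enumerate}
\end{theorem}

Part (a) strengthens \cite[Theorem 1.8]{KLLS}, and part (b) is the sharp form of Theorem~\ref{thm:old}. For $\tau>3$ the choice $\mu=0$ gives iid first passage percolation and graph distances. Whether the lower limit in (b) is a limit depends on $\mu$, even for exponential $L$.

\begin{theorem}[Uniformity of the upper bound]\label{thm:unif}
In the setting of Theorem~\ref{thm:shape}, the following hold almost surely on $\{0\in\Ci\}$, as $|x|\to\infty$ with $x\in\Ci$.
\begin{enumerate}[(a)]
\item If $\mu<(\tau-1)/d$ and all moments of $L$ are finite, then $\dc(0,x)/\varphi(x)\to1$.
\item If $G$ is an IGIRG and $\E[W^{d\mu}]=\infty$, then $\limsup\dc(0,x)/|x|=\infty$.
\end{enumerate}
\end{theorem}

For pure power laws the condition in (b) reads $\mu\ge(\tau-1)/d$, so the two ranges are complementary. The late vertices found in (b) are leaves attached to hubs. The norm also governs the finite model, which sharpens \cite[Theorem 1.10]{KLLS}.

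\begin{theorem}[Finite GIRG]\label{thm:fin}
Let $G$ be an IGIRG as in Theorem~\ref{thm:shape}, and let $u_n,v_n$ be independent uniform vertices of the largest component of $G_n$. Then their cost-distance in $G_n$, divided by $\varphi(u_n-v_n)$, tends to $1$ in probability.
\end{theorem}

\subsubsection{Boundary Cases}

The next result shows that Assumption~\ref{as:lin} is sharp. It covers the boundaries $\mu=\mup$ and $\alpha=2$.

\begin{theorem}[Extent of the linear phase]\label{thm:sub}
Suppose that Assumption~\ref{as:perc} and \eqref{eq:L} hold, and that $\limsup_{w\to\infty}\ell(w)>0$. If Assumption~\ref{as:lin} fails, then $\dc(0,x)/|x|\to0$ in probability, conditionally on $0,x\in\Ci$.
\end{theorem}

Assumption~\ref{as:perc} omits $d=1$ with $\tau\ge3$. For $\tau>3$ and $\alpha>2$, classical SFP on the line has no infinite component \cite{DHH}. For $\tau=3$ a linear upper bound is false in general.

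\begin{proposition}[Superlinear distances]\label{prop:super}
Consider SFP with $d=1$, $\alpha>2$, $\pr(W>w)=w^{-2}$ and $h=g$, so that $G$ is connected. Let $L$ satisfy \eqref{eq:L}. For every $s>0$ and all sufficiently large $\mu$, we have $\pr(\dc(0,n)\ge n^s)\to1$.
\end{proposition}

Some cases remain open. We do not determine the exact order of $\dc(0,x)$ at $\mu=\mup$, nor whether it is linear there when $\ell\to0$. We do not treat $\alpha=\infty$, small $\mu$ when $d=1$ and $\tau=3$, or a non-classical SFP with $\tau\ge3$ that has an infinite component without being supercritical.

\subsection{Organisation of the paper}

Section~\ref{sec:back} defines backbones, constructs one under (P1), and derives $\varphi$. Section~\ref{sec:low} proves the sharp lower bound and Theorems~\ref{thm:shape}--\ref{thm:fin}. Section~\ref{sec:bd} treats the boundary cases. Section~\ref{sec:ren} constructs a backbone under (P2). The appendix shows that (P3) implies (P2). Only this last step uses the recent proof of the Kozma--Nitzan inequality.

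\subsection{Notation}

We write $B_r(x)$ for the Euclidean ball, $B_r:=B_r(0)$, and $G[U]$ for the subgraph induced by $U\subseteq\R^d$. Paths are self-avoiding, and whp means with probability tending to one. The constants $c,C>0$ may change from line to line. All degrees are a.s.\ finite, and $G$ is mixing under translations. By Borel--Cantelli, a.s.\ for large $n$ the ball $B_n$ contains at most $n^{d+1}$ vertices, all of weight at most $n^{d/(\tau-1)+o(1)}$. We use the theorems of Karamata and Potter \cite{BGT}. For IGIRG we also use the Mecke and Russo formulas, the Harris--FKG inequality and the Markov property of components \cite{LP,CL}. By stationarity and the Mecke formula, Theorem~\ref{thm:old} a.s.\ holds around every vertex of $G$.

\section{Backbones and the Time Constant}\label{sec:back}

In this section $\alpha>1$, $\mu\ge0$ and $L$ are arbitrary. From now on $G$ has no added vertices unless we say so.

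\begin{definition}[Backbone]\label{def:back}
Let $\Theta\ge1$ satisfy $\pr(L\le\Theta)\ge1/2$. A pair of vertices is \emph{close} if $|u-v|^d\le\Theta W_uW_v$, and \emph{far} otherwise. An edge is a \emph{link} if $L_{uv}\le\Theta$. Let $\cS$ be the $\sigma$-field generated by the vertices, their weights and labels, and the edges between close pairs with their costs.

A \emph{backbone} is an $\cS$-measurable family of vertices $(b(z))_{z\in\LL}$, indexed by a subgroup $\LL\subseteq\Z^d$ of finite index and chosen by a rule that commutes with translations by $\LL$. We require that $W_{b(z)}\le\Theta$, and that $|b(0)|$ and $\dc(b(0),b(z))$ have finite moments of all orders, for every $z\in\LL$. We write $\cK:=\{b(z):z\in\LL\}$.
\end{definition}

Given $\cS$, the far pairs are independent and keep their original law.

\begin{proposition}\label{prop:back}
Under Assumption~\ref{as:perc} there is a backbone, for some $\Theta$.
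\end{proposition}

\begin{proof}[Proof under (P1)]
Let $\LL=\Z^d$ and $r_k:=4^{k/d}$, and let $l$ be a median of $L$. Let $V_k(z)$ be the set of vertices in $B_{r_k}(z)$ with weight in $(2^k,2^{k+1}]$, and $V_k^+(z)$ the set of vertices in $B_{4r_k}(z)$ with weight in $(2^k,2^{k+2}]$. Their sizes are Poisson or binomial with mean $2^{(3-\tau+o(1))k}$. Any $u,v\in V_k^+(z)$ satisfy $|u-v|^d\le8^dW_uW_v$. So they are joined by an edge with $L_{uv}\le l$ with probability at least $c$, independently given the vertices.

Let $E_k(z)$ be the event that $V_k(z)\neq\emptyset$ and that these edges form a graph of diameter at most $2$ on $V_k^+(z)$. By Chernoff and union bounds,
\[
\pr(E_k(z)^c)\le\delta_k:=\exp(-2^{(3-\tau)k/2})\qquad\text{for }k\ge k_0,
\]
and we take $k_0$ so large that $\sum_{k\ge k_0}\delta_k\le1/2$. Call $z$ good if $E_k(z)$ holds for all $k\ge k_0$. Let $\hat z$ be the good site nearest to $z$, with ties broken lexicographically, and let $b(z)$ be the vertex of $V_{k_0}(\hat z)$ with the smallest label. Take $\Theta:=\max\{8^d,2^{k_0+1},l\}$.

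For large $r$ choose $m$ with $r_m\asymp\sqrt r$, and $c\sqrt r$ sites of $B_r$ at mutual distance more than $8r_m$. For these sites the events $\bigcap_{k_0\le k\le m}E_k(z)$ are independent. Hence $\pr(|\hat0|>r)\le2^{-c\sqrt r}+r\sum_{k>m}\delta_k$, so $|\hat0|$ and $|b(0)|$ have all moments.

Finally, $V_k^+(z)$ contains $V_k(z)$, $V_{k+1}(z)$, and $V_k(z')$ whenever $|z-z'|\le r_k$. Let $k\ge k_0$ be minimal with $r_k\ge|\hat0-\hat z|$. Climbing from $b(0)$ to $V_k(\hat0)$, crossing to $V_k(\hat z)$ and descending to $b(z)$ takes at most $4k+2$ edges, each of cost at most $l\,4^{(k+2)\mu}$. The total is bounded by a polynomial in $|\hat0-\hat z|$.
\end{proof}

The other cases are proved in Section~\ref{sec:ren} and the appendix. Until then we fix a backbone, and for $x\in\R^d$ we let $b(x):=b(z)$ for a nearest $z\in\LL$.

\begin{lemma}[Time constant]\label{lem:tc}
There is a deterministic seminorm $\varphi$ such that almost surely $\cK\subseteq\Ci$ and
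\begin{equation}\label{eq:tc}
\sup_{x\in B_n}|b(x)-x|\le n^{o(1)},\qquad \dc(b(0),v)=\varphi(v)+o(|v|)\quad(v\in\cK,\ |v|\to\infty).
\end{equation}
Moreover, $(\dc(0,x)-\varphi(x))/|x|\to0$ in probability, conditionally on $0,x\in\Ci$. Under Assumption~\ref{as:lin}, $\varphi$ is a norm.
\end{lemma}

\begin{proof}
The first bound in \eqref{eq:tc} follows from the moment bounds and Borel--Cantelli. So $\cK$ is infinite and lies in one component. Bj\"orklund's shape theorem \cite{Bj} says the following. If $\rho$ is a stationary ergodic random pseudometric on $\Z^d$ and each $\rho(0,z)$ lies in the Lorentz space $L^{d,1}$, for which $d+1$ finite moments suffice, then a.s.\ $\rho(0,z)=\varphi(z)+o(|z|)$ for a deterministic seminorm $\varphi$. Applying it to $\dc(b(z),b(z'))$ on $\LL\cong\Z^d$ gives \eqref{eq:tc}. Under Assumption~\ref{as:lin}, Theorem~\ref{thm:old} yields $\varphi(x)\ge\kappa|x|$.

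The event that a given vertex has a finite component can be approximated by local events, so $\pr(0,x\in\Ci)\to\theta^2>0$. It therefore suffices to find a tight family $(\Delta(x))_x$ such that, on $\{0,x\in\Ci\}$ and outside an event of probability $o(1)$,
\begin{equation}\label{eq:Delta}
|\dc(0,x)-\dc(b(0),b(x))|\le\Delta(0)+\Delta(x),
\end{equation}
where the second distance is taken in $G$. For SFP let $\Delta(x):=\dc(x,b(x))$ if $x\in\Ci$, and $\Delta(x):=0$ otherwise. These variables have finitely many different laws.

For IGIRG, add $x$ to $G$ and let $\Delta(x)$ be the maximum of $\cC(xu)+\dc(u,b(x))$ over its neighbours $u$ in the infinite component of $G$. The lengths and costs of the edges at $x$ have a law independent of $x$, so tightness follows from $\LL$-stationarity. Whp the added vertices $0$ and $x$ are not adjacent and have no neighbours in a common finite component of $G$. In that case each lies in $\Ci$ only if it has a neighbour in the infinite component of $G$, and every path between them has its interior in that component. This gives \eqref{eq:Delta}.
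\end{proof}

\section{Lower Bounds}\label{sec:low}

In this section Assumptions~\ref{as:lin} and~\ref{as:perc} hold, and $n$ runs through the powers of $2$ except in the proof of Theorem~\ref{thm:fin}. We first show that a cheap path has many vertices of moderate weight. We then show that any large set of vertices is attached to the backbone.

\subsection{The structure of cheap paths}

\begin{lemma}\label{lem:cheap}
For every small enough $\gamma>0$ there is an integer $j$ such that almost surely, for all large $n$:
\begin{enumerate}[(a)]
\item every edge with an endpoint in $B_n$ and cost at most $n$ has length at most $n^{1-4\gamma}$;
\item every path that starts in $B_n$ and has $j$ edges, each of cost at most $n$, contains a vertex with $W^\mu\le n^{1-\gamma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We bound the expected number of violations by a negative power of $n$ and apply Borel--Cantelli. Note that $\pr(L\le t)\le Ct^{\beta'}$ for all $t>0$ if $\beta'=0$, and also if \eqref{eq:L} holds and $0\le\beta'\le\beta$.

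(a) This is a variant of \cite[Lemma 2.2]{KLLS}. For $s\in(1,\alpha]$ we have $g(u,v)\le(W_uW_v/|u-v|^d)^s$. So the expected number of such edges of length more than $r$ is at most
\[
Cn^{d+\beta'}r^{d(1-s)}\,\E[W^{s-\mu\beta'}]^2 .
\]
If $\tau>3$, take $\beta'=0$ and $2<s<\min\{\alpha,\tau-1\}$. If $\tau\le3$, take $s=2+\beta_*/d$. Then $\mu>\mup$ means $s-\mu\beta_*<\tau-1$, so we can choose $0<\beta'<\beta_*$ with $s-\mu\beta'<\tau-1$. In both cases the expectation is finite and $d+\beta'+d(1-s)<0$. Now put $r=n^{1-4\gamma}$ with $\gamma$ small.

(b) We may assume $\mu>0$. Take $\beta'=0$ if $\tau>3$ and $\beta'=\beta$ otherwise, so that $(3-\tau)/\mu<\beta'$. Summing or integrating $h(u,v)$ over the location of $v$ gives at most $CW_uW_v$. So the expected number of violating paths is at most
\[
Cn^d(Cn^{\beta'})^j\,\E[W]^2\,\E\big[W^{2-2\mu\beta'};\,W^\mu>n^{1-\gamma}\big]^{j-1}.
\]
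The last expectation is at most $n^{(1-\gamma)((3-\tau)/\mu-2\beta')+o(1)}$. For small $\gamma$ its product with $n^{\beta'}$ is at most $n^{-c}$, and it remains to take $j$ large.
\end{proof}

\subsection{Attaching sets to the backbone}

Fix $\zeta\in(1/(\tau-1),1)$. Call a vertex $u\in B_n$ \emph{anchored} (at scale $n$) if $u\in\cK$, or if $u$ has a link of length at most $n^\zeta$ to $\cK$. By \eqref{eq:tc}, almost surely and uniformly over anchored $u$,
\begin{equation}\label{eq:anch}
|\dc(b(0),u)-\varphi(u)|\le\Theta^{1+\mu}W_u^\mu+o(n).
\end{equation}
Let $\cG$ be generated by $\cS$ and by the graph $G\setminus\cK$ with its costs.

\begin{lemma}\label{lem:att}
Let $\gamma\in(0,1)$, and for each vertex $y\in B_n$ let $S_n(y)\subseteq\cV\cap B_n$ be a $\cG$-measurable set. Almost surely, for all large $n$, every $S_n(y)$ that has at least $n^\gamma$ elements, or has an element of weight at least $n^\gamma$, contains an anchored vertex.
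\end{lemma}

\begin{proof}
Since $\cK$ is $\cS$-measurable, given $\cG$ the far pairs with an endpoint in $\cK$ are independent and keep their original law. Let $\eps:=\min\{\gamma/(2d\alpha),\zeta/2\}$. For a vertex $u\in B_n\setminus\cK$ put $\rho_u:=\max\{n^\eps,(\Theta^2W_u)^{1/d}\}$.

The following $\cS$-measurable properties a.s.\ hold for all large $n$. There are at most $n^{d+1}$ vertices in $B_n$, and $2\rho_u\le n^\zeta$ for all $u$. Moreover, by \eqref{eq:tc}, each annulus $B_{2\rho_u}(u)\setminus B_{\rho_u}(u)$ contains at least $n^{\eps d/2}$ vertices of $\cK$.

Each of these vertices forms a far pair with $u$, which is a link with probability at least $c(W_u/\rho_u^d)^\alpha$. This is always at least $cn^{-\gamma/2}$, and it is at least $c$ if $W_u\ge n^\gamma$. So a set as in the statement has no anchored vertex with conditional probability at most $\exp(-cn^{\eps d/2})$. A union bound over $y$ and Borel--Cantelli finish the proof.
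\end{proof}

\subsection{Proofs of the main theorems}

On $\{0\in\Ci\}$ we have $|\dc(0,x)-\dc(b(0),x)|\le\Delta(0)$ for all $x$ in the infinite component of $G$, with the second distance taken in $G$. Adding the vertex $0$ enlarges that component by finitely many vertices. So for the almost sure statements we may work in $G$ and use $b(0)$ as the source.

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Part (a) is contained in Lemma~\ref{lem:tc}. In (b), the lower limit is at most $1$ by \eqref{eq:tc}. For the converse, let $x$ be a distant vertex and $\pi$ a path from $b(0)$ to $x$ of cost at most $\varphi(x)$. Let $n$ be the least power of $2$ above $C|x|$. If $C$ is large, then $\pi$ costs at most $n$ and, by Theorem~\ref{thm:old}, lies in $B_n$. Take $\gamma$ and $j$ from Lemma~\ref{lem:cheap}, and call a vertex \emph{light} if $W^\mu\le n^{1-\gamma}$.

All edges of $\pi$ have length at most $n^{1-4\gamma}$, so there are at least $cn^{4\gamma}$ of them. Split the final vertices of $\pi$ into $\lceil n^\gamma\rceil$ blocks of $\lceil n^{2\gamma}\rceil$ consecutive vertices. All blocks lie within distance $O(n^{1-\gamma})$ of $x$, and one of them has cost at most $n^{1-\gamma}$. Let $y$ be the first vertex of this block. We claim that there is a light anchored vertex $u$ with
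\begin{equation}\label{eq:near}
|u-y|\le n^{1-\gamma}\qquad\text{and}\qquad\dc(y,u)\le n^{1-\gamma}.
\end{equation}
If the block meets $\cK$, this is clear. Otherwise let $S_n(y)$ be the set of light vertices $u\in B_n$ that satisfy \eqref{eq:near} with the cost-distance taken in $G\setminus\cK$. This defines a $\cG$-measurable set for every vertex $y\in B_n\setminus\cK$, without reference to $\pi$. For our $y$ it contains the light vertices of the block, and there are at least $n^\gamma$ of these by Lemma~\ref{lem:cheap}(b). Lemma~\ref{lem:att} proves the claim. Now \eqref{eq:anch} shows that the cost of $\pi$ is at least
\[
\dc(b(0),y)\ge\dc(b(0),u)-n^{1-\gamma}\ge\varphi(u)-o(n)=\varphi(x)-o(|x|),
\]
uniformly in $x$ and $\pi$. This proves (b).

For (c), fix $\eps>0$. For large $t$, part (b) gives $\mathcal B^\cC_t\subseteq\Ci\cap\{\varphi\le(1+\eps)t\}$. By \eqref{eq:tc}, for fixed $s$ and large $t$, the ball $\mathcal B^\cC_t$ contains every $v$ with $\varphi(v)\le(1-\eps)t$ that lies in $\cK$ or satisfies $\dc(v,b(v))\le s$. The vertices of $\cK$ give the Hausdorff convergence. By the ergodic theorem, $\Ci$ has density $\theta$, and $\{v:\dc(v,b(v))\le s\}$ has a density that tends to $\theta$ as $s\to\infty$. This gives the volume.
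\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
(a) Take $\gamma$ as in Lemma~\ref{lem:cheap} and so small that $\mu d/(\tau-1)+(\mu+3)\gamma<1$. Almost surely, for large $n$, all edges inside $B_n$ have $L\le n^\gamma$. So every edge inside $B_n$ with an endpoint of weight below $n^\gamma$ costs at most $n^{1-2\gamma}$, and therefore has length at most $n^{1-4\gamma}$. Applying this at all larger scales too, we see that a vertex of $B_{n/4}$ with weight below $n^\gamma$ has no neighbour outside $B_n$.

For a vertex $x\in B_{n/8}\setminus\cK$, grow a connected set $S_n(x)\ni x$ in $(G\setminus\cK)[B_n]$, always adding the neighbour with the smallest label. Stop as soon as the set has $\lceil n^\gamma\rceil$ vertices, or has a vertex of weight at least $n^\gamma$, or cannot grow. All its vertices are within $o(n)$ of $x$, in both Euclidean distance and cost-distance. In the first two cases it contains an anchored vertex by Lemma~\ref{lem:att}. Otherwise it is a finite component of $G\setminus\cK$ with all weights below $n^\gamma$. If $x\in\Ci$, it then has an edge to $\cK$, which is short and cheap as above.

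So every $x\in\Ci\cap B_{n/8}$ is within $o(n)$ of an anchored vertex $u$ in both distances. Since $W_u^\mu=o(n)$, the claim follows from \eqref{eq:anch}.

(b) Fix $s\ge1$. Since $\E[W^{d\mu}]=\infty$, infinitely many vertices satisfy $W_u^\mu\ge s|u|$. All but finitely many of them lie in $\Ci$, by Lemma~\ref{lem:att} applied to singletons. Let $u$ be the one closest to the origin outside $B_n$. Given $u$, the other vertices form a Poisson process whose intensity is reduced only at weights at least $n^{1/\mu}$. So for large $n$, with probability at least $c$ independent of $s$, the ball $B_1(u)$ contains exactly one other vertex $x$, the only neighbour of $x$ is $u$, and $L_{ux}\ge c$. Every path to $x$ then costs at least $cs|u|$.

Let $F_s$ be the event that there are infinitely many such pairs $(u,x)$. Then $\pr(F_s)\ge c$, and $F_s$ decreases in $s$. The event $\bigcap_sF_s$ is translation invariant, so it has probability one.
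\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fin}]
Let $r:=n^{1/d}$. Fix distinct $x,y$ in the open centred unit cube and put $x_i:=x+i(y-x)/k$ for $0\le i\le k$. By \eqref{eq:tc} and stationarity, whp $b(rx_i)$ and $b(rx_{i+1})$ are joined by a path of cost $(\varphi(y-x)/k+o(1))r$. By Theorem~\ref{thm:old}, whp this path stays within distance $2r\varphi(y-x)/(\kappa k)$ of $rx_i$. It thus stays in $Q_n$ if $k$ is a large constant. Added vertices at $rx$ and $ry$ that lie in $\Ci$ are whp joined to $b(rx)$ and $b(ry)$ by paths of tight cost and diameter. Together with Theorem~\ref{thm:shape}(a), this shows that their cost-distance inside $Q_n$ is $(1+o(1))\varphi(ry-rx)$ in probability.

By the Mecke formula and dominated convergence, whp the same holds for all but $o(n^2)$ pairs among the $(\theta+o(1))n$ vertices of $\Ci\cap Q_n$. In particular one component of $G_n$ contains all but $o(n)$ of them. Whp it is the largest one, because the density of vertices in finite components of size above $s$ tends to $0$ as $s\to\infty$.
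\end{proof}

\section{Boundary Cases}\label{sec:bd}

A deterministic time constant is incompatible with macroscopic shortcuts that occur with probability bounded away from zero. We use this to prove Theorem~\ref{thm:sub}.

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
By Lemma~\ref{lem:tc} we must show that $\varphi(e)=0$ for every unit vector $e$. Fix $\eps\in(0,1/8)$. We show that for arbitrarily large $r$, with probability at least $c_\eps>0$, there are $v_1\in\cK\cap B_{2\eps r}$ and $v_2\in\cK\cap B_{2\eps r}(re)$ with $\dc(v_1,v_2)\le2\eps r$. This suffices, since \eqref{eq:tc} gives $\dc(v_1,v_2)\ge\varphi(v_2)-\varphi(v_1)-o(r)$, and hence $\varphi(e)\le C\eps$.

If $\alpha\le2$, we use that $\cK$ has positive density. Whp there are $c_\eps r^{2d}$ such pairs $v_1,v_2$. All of them are far, and given $\cS$ each is independently a link with probability at least $cr^{-2d}$. This proves the claim.

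Otherwise $\alpha>2$, $\tau\le3$ and $\mu\le\mup$. Let $w\to\infty$ along a sequence with $\ell(w)\ge c$, and call a vertex a \emph{hub} if its weight is in $(w,2w]$. For a large constant $C_1$ set
\[
r:=C_1w^{2/d}\ \text{ if }\beta_*=\beta,\qquad r:=C_1w^{2\mup}\ \text{ otherwise}.
\]
As $\mup\ge1/d$, a hub in $B_{\eps r}$ and a hub in $B_{\eps r}(re)$ form a far pair. The numbers of hubs in these two balls are independent, and Poisson or binomial with mean at least $m:=c_\eps r^dw^{1-\tau}\ge c_\eps$. So with probability bounded away from zero both numbers are at least $m/2$. Given $\cS$, each pair is independently an edge of cost at most $\eps r$ with probability at least
\[
q:=c_\eps(w^2/r^d)^\alpha\min\{1,r/w^{2\mup}\}^\beta .
\]
In the first case $m^2q\asymp w^{2(3-\tau)-2\beta(\mup-1/d)}=1$. In the second case $m^2q\asymp w^{2(\alpha+1-\tau)-2d(\alpha-2)\mup}=1$. So such an edge exists with probability bounded away from zero.

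It remains to attach its endpoints to $\cK$. By \eqref{eq:tc}, whp every hub in $B_{2r}$ forms a far pair with $w^{1-o(1)}$ vertices of $\cK$ within distance $Cw^{1/d}=o(r)$. Each such pair is an edge with $L\le w^{-(3-\tau)/\beta}$ with probability at least $cw^{\tau-3}$. Since $\tau>2$, a union bound shows that whp every hub in $B_{2r}$ has such an edge. Its cost is at most $Cw^{\mup-(3-\tau)/\beta}\le C\sqrt r$ in both cases.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:super}]
Let $\rho:=\lfloor n^\gamma\rfloor$ and $z:=\rho^{(\alpha-2)/(2\alpha)}$. Call $y\in\Z$ a \emph{bottleneck} if $W_y\ge z$, if $W_{y\pm i}^2\le3i/2$ for $1\le i\le\rho$, and if there is no edge $uv$ with $y-\rho\le u<y<v\le y+\rho$. The conditions on the weights have probability at least $\rho^{-C}$. Given them, all these pairs have $h(u,v)\le3/4$, and the expected sum of their connection probabilities is at most
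\[
C\sum_{i,j\le\rho}(ij)^{(\alpha-2)/2}(i+j)^{-\alpha}\le C\log\rho .
\]
By Jensen's inequality, $y$ is a bottleneck with probability at least $\rho^{-C_2}$, where $C_2=C_2(\alpha)$.

Take $\gamma:=1/(C_2+2)$ and place $\lfloor n/(3\rho)\rfloor$ disjoint windows $[y-\rho,y+\rho]$ in $(0,n)$. Whp one of them is centred at a bottleneck. Let $y$ be the first such centre. Finding it reveals no pair $u<y<v$ that is not contained in its window. So the probability that one of these pairs is an edge with $W_uW_v<z$ is at most $Cz^\alpha\rho^{2-\alpha}\to0$.

Thus whp every path from $0$ to $n$ has an edge $uv$ with $u\le y\le v$ and $W_uW_v\ge z$. Let $Y$ be the product of two independent weights. The expected number of edges that cover a point of $[0,n]$, have $W_uW_v\ge z$, and cost at most $n^s$ is at most
\[
Cn\,\E\big[Y^2(n^sY^{-\mu})^\beta;\,Y\ge z\big]\le Cn^{1+s\beta}z^{2-\mu\beta}
\]
when $\mu\beta\ge2$. This tends to $0$ if $\mu$ is large.
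\end{proof}

\section{Upper Bound at All Supercritical Densities}\label{sec:ren}

In this section we prove Proposition~\ref{prop:back} under (P2). Costs enter only at the very end. Fix equally spaced $p_0<p_1<p_2<p_3<1$ such that $G_{p_0}$ has an infinite component. We write $\pr_p$ for probabilities concerning $G_p$.

\subsection{Preliminaries}

A \emph{point} is a location together with a weight, and we identify a region $U\subseteq\R^d$ with $U\times[1,\infty)$. In SFP, locations lie in $\Z^d$, and an added point replaces the vertex at its site. Let $\nu$ be the product of Lebesgue measure (counting measure for SFP) with the law of $W$. For a finite set $X$ of points put
\[
h_X(z):=1-\prod_{u\in X}(1-h(u,z)),\quad g_X(z):=\min\Big\{1,\sum_{u\in X}g(u,z)\Big\},\quad Z(X,U):=\int_Ug_X\,\mathrm d\nu,
\]
where $h=g=1$ at equal locations. Then $cg_X\le h_X\le Cg_X$. Unlike $h_X(z)$, the function $g_X(z)$ is always nondecreasing in the weight of $z$. This lets us use Chebyshev's inequality
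\begin{equation}\label{eq:cheb}
\E[g_1(W)]\,\E[g_2(W)]\le\E[g_1(W)g_2(W)]\qquad\text{for bounded nondecreasing }g_1,g_2 .
\end{equation}
Given a threshold $M$, a point is \emph{heavy} if its weight is at least $M$. If $X$ is a fixed set outside $U$ and $p<1$, then
\begin{align}
\pr_p(X\text{ has no heavy neighbour in }U)&\le\exp\big(-cp\,\pr(W\ge M)\,Z(X,U)\big),\label{eq:hit}\\
\pr_p(X\text{ has no neighbour in }U)&\ge(1-p)^{CZ(X,U)}.\label{eq:miss}
\end{align}
The first bound uses \eqref{eq:cheb}, and the second uses $e^{-pt}\ge1-pt\ge(1-p)^t$ for $t\in[0,1]$.

An event is \emph{increasing} if it is preserved by adding vertices and edges. Since $h$ need not be monotone in the weights, the Harris inequality is not available for SFP. The following substitute is proved in the appendix.

\begin{lemma}[Square-root trick with sprinkling]\label{lem:sqrt}
For $0<p<q\le1$ there is $\omega=\omega(p,q)\ge1$ with the following property. Let $E_1,\dots,E_k$ be increasing events of the graph in a bounded region, possibly with an auxiliary vertex attached by independent edges. Then $\min_i\pr_q(E_i^c)\le\pr_p(\bigcap_iE_i^c)^{1/(\omega k)}$.
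\end{lemma}

\subsection{Steps in independent directions}

We first show that a set which is likely to send out long edges is likely to send them in any prescribed direction. Let $R\ge d$ and tile $\R^d$ by cubes $Q$ of diameter $R/2$. Put
\[
\psi(t):=\E[\min\{1,tW\}^\alpha],\qquad s_Q:=\Big(\sum_{u\in X\cap Q}W_u^\alpha\Big)^{1/\alpha},\qquad\sigma(X):=R^d\sum_Q\psi(s_Q/R^d).
\]
The quantity $\sigma(X)$ is increasing in $X$.

\begin{lemma}\label{lem:side}
There are $c_0\in(0,1]$ and $C_0$, independent of $R$ and $X$, such that:
\begin{enumerate}[(a)]
\item if $\sigma(X)<R^d$ and $U$ has distance at least $R$ from $X$, then $Z(X,U)\le C_0\sigma(X)$;
\item for every unit vector $e$, $Z\big(X,\bigcup_{u\in X}B_R(u+6Re)\big)\ge c_0\sigma(X)$;
\item if $|X|\ge R^{d\alpha}$, then $\sigma(X)\ge R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pick $u_Q\in X\cap Q$ in each cube that meets $X$. By Karamata's theorem, $\psi$ is regularly varying at $0$ with index $\min\{\alpha,\tau-1\}>1$. By Potter's bound there is $\chi>1$ with $\psi(t/x)\le Cx^{-\chi}\psi(t)$ for $t\le1\le x$. In (a) all $s_Q<R^d$, because $\psi(1)=1$. So for $y\in U$,
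\[
\E[g_X(y,W)]\le C\sum_Q\psi(s_Q/|y-u_Q|^d)\le C\sum_Q\psi(s_Q/R^d)\,(R/|y-u_Q|)^{d\chi},
\]
and integrating over $y$ gives (a). For (b), we have $\E[g_X(y,W)]\ge c\psi(s_Q/R^d)$ for $y\in B_R(u_Q+6Re)$. These balls have measure at least $cR^d$ and bounded overlap. Part (c) follows from $\psi(s_Q/R^d)\ge\min\{1,|X\cap Q|R^{-d\alpha}\}$.
\end{proof}

For a basis $v_1,\dots,v_d$ of $\R^d$ write $\|\sum_it_iv_i\|:=\max_i|t_i|$. Put $D:=9\cdot19^d$.

\begin{proposition}[Steps]\label{prop:step}
For all $\eps,\eta\in(0,1)$ there are $M$ and a basis $v_1,\dots,v_d$ such that the following holds for every $i$ and every heavy point $a$ added to $G_{p_1}$. With probability at least $1-\eps$, a path inside $\{y:\|y-a\|\le D\}$ joins $a$ to a heavy vertex $a'$ with $\|a'-a-v_i\|\le\eta$.
\end{proposition}

\begin{proof}
Fix $p'\in(p_0,p_1)$ and let $\omega$ be valid in Lemma~\ref{lem:sqrt} for both $(p_0,p')$ and $(p',p_1)$. Let $\eta':=19^{-d}\eta$. By a volume argument there is $k=k(d,\eta)$ such that, for every symmetric convex body $K$, any Borel subset of $9K$ splits into at most $k$ \emph{cells} $S$ with $S-S\subseteq\eta'K$. Define $\eps_1$ and $\eps_0$ by $4\eps_1=\eps^{\omega k}$ and $2\eps_0=\eps_1^{\omega(k+1)}$.

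Add an auxiliary vertex $o$ at the origin, and join it independently with probability $\underline c$ to each vertex within distance $M^{1/d}$. Every heavy point at the origin dominates $o$, so it suffices to prove the claim for $o$. Let $\mathcal X$ be the set of vertices connected to $o$. Choose $M$ so that $\pr_{p_0}(|\mathcal X|=\infty)\ge1-\eps_0$. Choose $\Lambda$ so that the right-hand side of \eqref{eq:hit} is at most $\eps_1$ when $p=p'$ and $Z(X,U)\ge c_0\Lambda$.

\emph{Step 1: leaving a convex body.} Let $R^d>\max\{M,\Lambda,d^d\}$. For a symmetric convex body $K\supseteq B_R$, let $X_K$ be the set of vertices connected to $o$ inside $2K$. Put $\Lambda':=(k+C_0)\Lambda$. If $X_K$ has no neighbour outside $2K$, then $\mathcal X=X_K$. So \eqref{eq:miss} gives, for every $m$,
\[
\pr_{p_0}\big(Z(X_K,(2K)^c)\le\Lambda'\big)\le\pr_{p_0}(|X_{B_R}|<m)+(1-p_0)^{-C\Lambda'}\,\pr_{p_0}(m\le|\mathcal X|<\infty).
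\]
Choose $m$ and then $R$ so large that the right-hand side is at most $2\eps_0$. This choice does not depend on $K$. The set $(3K)^c$ has distance at least $R$ from $2K$. By Lemma~\ref{lem:side}(a), with $\pr_{p_0}$-probability at least $1-2\eps_0$ one of the increasing events
\begin{equation}\label{eq:alt}
\{\sigma(X_K)\ge\Lambda\},\qquad\{Z(X_K,S)\ge\Lambda\}\ \text{ for a cell $S$ of }3K\setminus2K
\end{equation}
occurs. By Lemma~\ref{lem:sqrt}, one of them has $\pr_{p'}$-probability at least $1-\eps_1$.

\emph{Step 2: growing the body.} Start from $K_0:=B_R$, and stop at $K_j$ if $\pr_{p'}(\sigma(X_{K_j})\ge\Lambda)\ge1-3\eps_1$. Otherwise the likely event in \eqref{eq:alt} belongs to a cell $S_j\subseteq3K_j\setminus2K_j$, and \eqref{eq:hit} gives
\begin{equation}\label{eq:cell}
\pr_{p'}(o\text{ is joined inside }2K_j\cup S_j\text{ to a heavy vertex of }S_j)\ge1-2\eps_1 .
\end{equation}
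Pick $x_j\in S_j$ and let $K_{j+1}$ be the convex hull of $K_j$ and $\pm x_j$. Note that this procedure is deterministic.

Suppose it never stops. The sets $S_j\subseteq2K_{j+1}\setminus2K_j$ are disjoint, and with probability at least $1-2\eps_1$ infinitely many of the events in \eqref{eq:cell} occur. In that case $|X_{K_j}|\to\infty$. By Lemma~\ref{lem:side}(c) the stopping condition then holds for large $j$, a contradiction. Let $K$ be the final body.

\emph{Step 3: every direction is reached.} Let $e$ be a unit vector and $s(e):=\max_{y\in K}\langle e,y\rangle$. We claim that with $\pr_{p'}$-probability at least $1-4\eps_1$, the vertex $o$ is joined inside $9K$ to a heavy vertex of
\[
H_e:=\{y\in9K:|\langle e,y\rangle|\ge s(e)/2\}.
\]
By construction, either $s(e)=|\langle e,x_j\rangle|$ for some $j$, or $s(e)=R$. In the first case $S_j\subseteq x_j+\eta'K\subseteq H_e$, and \eqref{eq:cell} applies. In the second case the region $\bigcup_{u\in X_K}B_R(u+6Re)$ lies in $9K\cap\{y:\langle e,y\rangle\ge3R\}$, so it lies in $H_e\setminus2K$. The claim then follows from the stopping condition, Lemma~\ref{lem:side}(b) and \eqref{eq:hit}.

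Split $H_e$ into cells and apply Lemma~\ref{lem:sqrt} again. We find $v(e)\in H_e$ such that, with $\pr_{p_1}$-probability at least $1-\eps$, the vertex $o$ is joined inside $9K$ to a heavy vertex of $v(e)+\eta'K$.

\emph{Step 4: the basis.} Successively choose a unit vector $e_i$ orthogonal to $v_1,\dots,v_{i-1}$ and put $v_i:=v(e_i)$. These vectors form a basis. If $x=\sum_it_iv_i\in K$, then taking the inner product with $e_d$ gives $|t_d|\le2$, and so $x-t_dv_d\in19K$. Iterating, we get $\|x\|\le19^d$. Hence $\|\cdot\|\le D$ on $9K$ and $\|\cdot\|\le\eta$ on $\eta'K$.
\end{proof}

\subsection{Gluing connections}

Let $U$ be a bounded region. Let $\Gamma$ be a fixed finite graph on points, with a distinguished vertex $o$ and all other vertices outside $U$. For a function $\mathbf p\colon U\to[0,1]$, let $H_{\mathbf p}$ consist of $\Gamma$ and the vertices $v\in U$ with label at most $\mathbf p(v)$. All pairs not contained in $\Gamma$ are joined according to $h$. Let $A$ and $T$ be the sets of all heavy points in two subregions of $U$.

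\begin{lemma}[Gluing]\label{lem:glue}
For $p,\delta,\eps'\in(0,1)$ there is $\eps>0$, independent of $U,\Gamma,M,A,T$, with the following property. Suppose that every $a\in A$, when added to $G_p[U]$, is connected to $T$ with probability at least $1-\eps$. If $p\le\mathbf p\le1-\delta$, then
\[
\pr(o\con A\text{ in }H_{\mathbf p},\ o\ncon T\text{ in }H_{\mathbf p+\delta})\le\eps'.
\]
\end{lemma}

\begin{proof}
Fix $t\in[0,\delta]$ and work in $H_{\mathbf q}$ with $\mathbf q:=\mathbf p+t$. Let $X$ be the component of $o$, and let $Y$ be the set of vertices connected to $T$. Put
\[
I(X,Y):=\int_Ug_X\cdot\max\{g_Y,\mathbf 1_T\}\,\mathrm d\nu .
\]
Up to constants, this is the expected number of vertices in an independent copy of the vertex set that would bridge $X$ and $T$.

\emph{Step 1: $I$ is large.} Condition on $X$, where $X\cap T=\emptyset$ and $X$ contains some $a\in A$. In IGIRG the remaining vertices in $U$ form a Poisson process of intensity $\mathbf q(1-h_X)\nu$. In SFP the remaining sites are independent, and the site $y$ carries a vertex of weight $w$ with $\nu$-density $\mathbf q(y)(1-h_X(y,w))/(1-\mathbf q(y)\E[h_X(y,W)])$. In both models the density is at least $p(1-h_X)$, and the edges among these vertices keep their original law.

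Now take a fresh copy of $G_p[U]$ with $a$ added. Mark each vertex $z\ne a$ independently with probability $h_X(z)\ge h(a,z)$, in such a way that all neighbours of $a$ are marked. The unmarked vertices have density $p(1-h_X)$. So we can couple them to form an induced subgraph of $H_{\mathbf q}\setminus X$. Let $Y'\subseteq Y$ be the set of vertices connected to $T$ within this subgraph.

If $a\con T$ in the copy, then the last marked vertex of a connecting path lies in $T$ or has a neighbour in $Y'$. Given the unmarked graph, the probability that there is no such marked vertex is at least $\exp(-C_pI(X,Y'))$, for a constant $C_p$ depending on $p$. In IGIRG this is a Poisson void probability. In SFP each site without an unmarked vertex independently provides such a vertex, with a probability that is at most $p$ and at most $C/(1-p)$ times the contribution of that site to $I(X,Y')$. Therefore $\E[e^{-C_pI(X,Y)}\mid X]\le\eps$, and for every $s>1$,
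\begin{equation}\label{eq:g1}
\pr(o\con A,\ o\ncon T,\ I(X,Y)\le s)\le e^{C_ps}\eps .
\end{equation}

\emph{Step 2: $I$ bounds a derivative.} Let $F(t):=\pr(o\con T\text{ in }H_{\mathbf p+t})$. We claim that
\begin{equation}\label{eq:g2}
F'(t)\ge c\,\E\big[(I(X,Y)-1)_+;\ o\ncon T\big].
\end{equation}
In IGIRG this is immediate from Russo's formula. In SFP, the site of $o$ contributes at most $1$ to $I$. For any other site $y\in U$, condition on the graph without $y$ and let $X^y,Y^y$ be the corresponding sets. We may assume that they are disjoint. Put
\[
g_1(w):=g_{X^y}(y,w),\qquad g_2(w):=\max\{g_{Y^y}(y,w),\mathbf 1_T(y,w)\}.
\]
The term of $y$ in Russo's formula is at least $c\,\E[g_1g_2]$, where both functions are evaluated at $W$. On $\{o\ncon T\}$ there are three cases.
\begin{itemize}
\item If $y\notin X\cup Y$, then $X=X^y$ and $Y=Y^y$, and $y$ contributes $\E[g_1g_2]$ to $I$.
\item The case $y\in X$ has conditional probability at most $C\E[g_1]$. Then $Y=Y^y$, and $y$ contributes at most $\E[g_2]$.
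\item The case $y\in Y$ has conditional probability at most $C\E[g_2]$. Then $X=X^y$, and $y$ contributes at most $\E[g_1]$.
\end{itemize}
By \eqref{eq:cheb} the expected contribution of $y$ is at most $C\E[g_1g_2]$, which proves \eqref{eq:g2}.

The event in the lemma implies $\{o\con A,\ o\ncon T\}$ in $H_{\mathbf p+t}$ for every $t\in[0,\delta]$. Averaging \eqref{eq:g1} and \eqref{eq:g2} over $t$, we bound its probability by $e^{C_ps}\eps+1/(c\delta(s-1))$. Now choose $s$ large and then $\eps$ small.
\end{proof}

\subsection{Renormalisation}

Let $J:=7d$, $\eta:=1/(2J)$ and $N:=2(D+8)$. From now on coordinates refer to the basis of Proposition~\ref{prop:step}. Let $A(x)$ be the set of heavy points $a$ with $\|a-x\|\le1$.

\begin{proposition}[Long connections]\label{prop:long}
For every $\eps_2>0$ there are $M$ and a basis such that the following holds for all $n\ge1$ and $t:=2nN$. If a heavy point $o$ is added to $G_{p_3}$ and $y-o\in[3t,5t]^d$, then with probability at least $1-\eps_2$ it is connected to $A(y)$ inside $\{x:\|x-o\|\le10t\}$.
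\end{proposition}

\begin{proof}
Let $\eps_1$ be small in terms of $\eps_2$. Take $\eps$ from Lemma~\ref{lem:glue} with $p=p_1$, $\delta=(p_2-p_1)/(NJ)$ and $\eps'=\eps_1^2/(2NJ)$. Then take $M$ and the basis from Proposition~\ref{prop:step}. We may assume that $o$ is at the origin.

\emph{Hops.} Let $x\in\R^d$ and $f\in[2,6]^d$. For $0\le j\le J$ let $A_j$ be the set of heavy points $a$ such that $\|a+m-x-f\|\le1/2+j\eta$ for some $m\in\{0,\dots,7\}^d$ with coordinate sum at most $J-j$. Then $A(x)\subseteq A_0$ and $A_J=A(x+f)$. Every $a\in A_j$ is connected to $A_{j+1}$ in $G_{p_1}$, within $\|\cdot\|$-distance $D+7$ of $x$, with probability at least $1-\eps$. Indeed, if $m=0$ then $a\in A_{j+1}$, and otherwise we take a step $v_i$ with $m_i>0$. So $J$ applications of Lemma~\ref{lem:glue} carry a connection from $A(x)$ to $A(x+f)$.

\emph{Tiles.} Let $f_\pm:=y/t\pm(v_1-v_2)\in[2,6]^d$. For $z=(i,j)\in\{0,\dots,n\}^2$ put $x_z:=N(if_++jf_-)$, so that $x_{(n,n)}=y$. The first two coordinates of $f_+$ and $f_-$ form a matrix of determinant at least $12$. So there are linear functionals $f_\pm^*$ with $f_\pm^*(f_\pm)=1$, $f^*_\pm(f_\mp)=0$ and $|f_\pm^*(x)|\le\|x\|$. Define disjoint tiles
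\[
U_z:=\big\{x:\ \|x-x_z\|\le7N,\ \ f^*_+(x-x_z),\,f^*_-(x-x_z)\in[-N/2,N/2)\big\}.
\]
The \emph{children} of $z$ are $(i+1,j)$ and $(i,j+1)$, if they lie in the square. For a child $z'$, the $(D+7)$-neighbourhood of the segment from $x_z$ to $x_{z'}$ lies in $U_z\cup U_{z'}$.

\emph{Exploration.} Order the sites by $i+j$, breaking ties in a fixed way. Let $\cF_z$ be generated by the graph $G_{p_3}$, with $o$ added, on the tiles up to and including $z$. Let $\cF_{<z}$ be the same without $z$. For a child $z'$ of $z$, let $E(z,z')$ be the event that $o\con A(x_{z'})$ using labels at most $p_3$ in the tiles up to $z$, and labels at most $p_2$ in $U_{z'}$. Call $z$ \emph{good} if $\pr(E(z,z')\mid\cF_z)\ge1-\eps_1$ for all its children. Call $z$ \emph{closed} if it is not good although it is the origin or has a good parent. We claim that
\begin{equation}\label{eq:closed}
\pr(z\text{ is closed}\mid\cF_{<z})\le2\eps_1 .
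\end{equation}
Let $E:=E(z^-,z)$ for a good parent $z^-$, or let $E$ be the sure event if $z$ is the origin. Tiles revealed between $z^-$ and $z$ do not affect $E$, so $\pr(E\mid\cF_{<z})\ge1-\eps_1$. Fix a child $z'$. Let $\Gamma$ be the graph revealed before $z$, including $o$, and let $U:=U_z\cup U_{z'}$. Start with $\mathbf p=p_2$ on $U_z$ and $\mathbf p=p_1$ on $U_{z'}$. Making $N$ hops from $x_z$ to $x_{z'}$ raises these levels to $p_3$ and $p_2$, and gives
\[
\pr(E\setminus E(z,z')\mid\cF_{<z})\le NJ\eps'=\eps_1^2/2 .
\]
Since $E\in\cF_z$, Markov's inequality bounds by $\eps_1/2$ the conditional probability that $E$ holds but $\pr(E(z,z')\mid\cF_z)<1-\eps_1$. Summing over the children proves \eqref{eq:closed}.

\emph{Contours.} An oriented path of non-closed sites starting at the origin consists of good sites. Suppose that the origin is not closed but no such path reaches $(n,n)$. Then a self-avoiding dual path, of some length $k$, runs from the left or top side of the square to the bottom or right side, with reachable sites on its right and unreachable ones on its left. Along it $i-j$ goes from negative to positive. So there are at most $2k$ possible starting points, and at least $k/2$ steps go east or south. Each such step crosses a bond whose head is closed, which gives at least $k/4$ distinct closed sites. By \eqref{eq:closed}, the site $(n,n)$ has a good parent except with probability
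\[
2\eps_1+\sum_{k\ge1}2k\,3^k(2\eps_1)^{k/4}.
\]
Given a good parent, $o\con A(y)$ with conditional probability at least $1-\eps_1$. All tiles lie in $\{\|x\|\le10t\}$, so the claim follows for small $\eps_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:back} under (P2)]
Apply Proposition~\ref{prop:long} with a small $\eps_2=\eps_2(d)$, and let $t=2nN$ be large. Let $u_i$ be a point of the standard lattice $\Z^d$ nearest to $tv_i/(100d)$. Let $\LL$ be generated by $u_1,\dots,u_d$, and call $z$ and $z\pm u_i$ neighbours.

For $z\in\LL$ let $\mathcal Y_z:=\{y:\|y-z\|\le t/2\}$. Call a component of $G_{p_3}[\{\|x-z\|\le15t\}]$ \emph{wide} if it meets $A(y)$ for at least $9/10$ of all $y\in\mathcal Y_z$, in Lebesgue measure. By Proposition~\ref{prop:long} and Markov's inequality, a heavy point added in $\mathcal Y_z-4t\sum_iv_i$ has a wide component with probability at least $1-10\eps_2$. As $t\to\infty$, whp the number of heavy vertices of $G_{p_3}$ in this box is at least half its mean. By the Mecke formula and Markov's inequality, a wide component therefore exists with probability at least $1-20\eps_2-o(1)$. If so, let $b_z$ be the vertex of smallest label in a wide component, and let $X_z$ be its component.

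Let $z,z'$ be neighbours for which $X_z$ and $X_{z'}$ exist. Both meet $A(y)$ for at least $7/10$ of all $y\in\mathcal Y_z$. For a large constant $\rho$, whp at least half of all $y\in\mathcal Y_z$ have a vertex of label above $p_3$ within $\|\cdot\|$-distance $\rho$. Then at least $ct^d$ such vertices lie within distance $\rho+1$ of both $X_z$ and $X_{z'}$. Given $G_{p_3}$ and all vertices, each of them is independently adjacent to both sets with probability at least $c$, where $c$ does not depend on $t$. So whp $X_z$ and $X_{z'}$ are connected inside $\{\|x-z\|\le16t\}$.

Call $z$ \emph{open} if $z$ and all its neighbours $z'$ have wide components, $W_{b_z}\le\Theta$, and $b_z$ is joined to each $b_{z'}$ by a path of cost at most $\Theta$ inside $\{\|x-z\|\le16t\}$. Taking $t$ and then $\Theta$ large, this has probability at least $1-21(2d+1)\eps_2$, and all pairs in this region are close. The range of dependence in $\LL$ is bounded in terms of $d$. So for small $\eps_2$, by \cite{LSS}, the $*$-connected clusters of non-open sites have exponential tails.

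Let $\hat z$ be the site nearest to $z$ that lies in an infinite open cluster, with ties broken lexicographically, and put $b(z):=b_{\hat z}$. It remains to check the moments. Let $\Lambda_m$ be the box of radius $m$ in $\LL$. By duality in a coordinate plane, $\hat0$ and $\hat z$ lie in $\Lambda_m$ with probability at least $1-C_ze^{-cm}$. With such probability, the union of $\Lambda_m$ and the non-open $*$-clusters meeting $\Lambda_{m+1}$ also lies in $\Lambda_{2m}$. The exterior $*$-boundary of this union is open and connected \cite{Ti}, and every infinite path from $\Lambda_m$ meets it before leaving $\Lambda_{2m+1}$. So an open path joins $\hat0$ to $\hat z$ inside $\Lambda_{2m+1}$. This gives $|b(0)|\le Cm$ and $\dc(b(0),b(z))\le\Theta|\Lambda_{2m+1}|$, and all moments are finite.
\end{proof}

\appendix
\section{Appendix}

We prove Lemma~\ref{lem:sqrt}, and then show that (P3) implies (P2).

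\begin{proof}[Proof of Lemma~\ref{lem:sqrt}]
Let $f_i\in[0,1]$ be the probability of $E_i^c$ given the weighted vertex set. It does not increase when a vertex is added. The Harris inequality for the edges gives $\pr_p(\bigcap_iE_i^c)\ge\E_p[\prod_if_i]$. So it suffices to show that
\[
\E_p\Big[\prod_if_i^\omega\Big]\ge\prod_i\E_q[f_i]^\omega .
\]
For IGIRG this holds with $\omega=1$ by the Harris--FKG inequality. For SFP the inequality tensorises, so we may assume that there is a single site. Normalise each $f_i$ to equal $1$ when the site is empty, and put $s:=\sum_i\E[1-f_i(W)]$. The right-hand side is at most $e^{-q\omega s}$. By Jensen's inequality and the weighted AM--GM inequality, the left-hand side is at least
\[
1-p+p(1-s)_+^\omega\ge\max\{1-p,\ (1-s)_+^{p\omega}\}.
\]
If $s\le1-p/q$, then $(1-s)^p\ge e^{-ps/(1-s)}\ge e^{-qs}$. Otherwise $e^{-q\omega s}\le e^{-\omega(q-p)}\le1-p$ for large $\omega$.
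\end{proof}

The next inequality was conjectured for bonds by Kozma and Nitzan \cite{KN}. We use the form proved in \cite[Section 2]{OAI}, which also describes the earlier proofs. See \cite{Go} for an exposition.

\begin{theorem}[\cite{OAI}]\label{thm:KN}
Let the hyperedges of a finite hypergraph be open independently with arbitrary probabilities, where an open hyperedge joins all its nodes. For a node $o$ and node sets $A\neq\emptyset$ and $T$,
\[
\pr(o\con A,\ o\ncon T)\le\max_{a\in A}\pr(a\ncon T).
\]
The same holds for independent site percolation on a finite graph.
\end{theorem}

As in \cite{KN,OAI}, the inequality removes the need for sprinkling. For long-range percolation without weights, compare \cite{Pei}.

\begin{lemma}
Condition (P3) implies (P2).
\end{lemma}

\begin{proof}
\emph{Step 1: steps without sprinkling.} The proof of Proposition~\ref{prop:step} works with $p_0=p'=p_1=1$. Lemma~\ref{lem:sqrt} is replaced by the Harris--FKG inequality. This applies to classical SFP because $h$, and all events used, are increasing in the weights. In place of \eqref{eq:miss} we need the following: if $X\subseteq2K$ and $Z(X,(2K)^c)\le\Lambda'$, then $X$ has no neighbour outside $2K$ with probability at least $c(\Lambda')>0$.

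This is clear for IGIRG. For classical SFP let $\Sigma(y):=\sum_{u\in X}W_u^\alpha|u-y|^{-d\alpha}$ for sites $y\notin2K$. If $\Sigma(y)\ge(1+\rho)^{d\alpha}$, then $g_X=1$ on $B_\rho(y)$, and by convexity at least half of the sites of this ball lie outside $2K$. Hence $\Sigma(y)\le C(\Lambda')$ and $\E[h_X(y,W)]\le1-c(\Lambda')$. So $\prod_y(1-\E[h_X(y,W)])\ge c(\Lambda')$, as needed.

The resulting estimate for the auxiliary vertex concerns a bounded region. It therefore persists, with error $2\eps$, in $G_p$ for some $p<1$.

\emph{Step 2: reduction to gluing.} We show below that Lemma~\ref{lem:glue} holds with $\delta=0$, $\mathbf p=p$ and $\eps'=5\eps^{1/4}$, for every $p$. Here we treat $o$ as an extra vertex that does not replace any other. Since $\eps'$ does not depend on $p$, we can choose $\eps$ first and then $p<1$ as in Step 1. The proof of Proposition~\ref{prop:long} then works with $p_1=p_2=p_3=p$. So $o$ has an infinite component with positive probability, and as its degree is finite, $G_p$ has an infinite component.

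We may assume that $A\cap T=\emptyset$ and $o\notin A$. Let $\xi$ be the set of weighted vertices of $H_p$ in $A$. Call $a\in\xi$ \emph{reliable} if $\pr(a\ncon T\mid\xi)\le\sqrt\eps$.

\emph{Step 3: reliable vertices.} We claim that
\begin{equation}\label{eq:rel}
\pr(o\text{ is connected to a reliable vertex},\ o\ncon T\mid\xi)\le\sqrt\eps .
\end{equation}
In IGIRG, realise the vertices outside $\Gamma\cup\xi$ by keeping each point of a Poisson process $\Xi_m$, of $m$ times their intensity, with probability $1/m$. Given $\Xi_m$, and after subdividing each potential edge, this is site percolation on a finite graph. So Theorem~\ref{thm:KN} applies. As $m\to\infty$, the joint law of two conditionally independent thinnings of $\Xi_m$ converges in total variation to the product law. Hence $\pr(a\ncon T\mid\xi,\Xi_m)\to\pr(a\ncon T\mid\xi)$ in $L^2$ for each of the finitely many $a\in\xi$, and \eqref{eq:rel} follows.

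In classical SFP give absent vertices weight $0$. Given $\xi$ the weights are independent. By approximation we may assume that all $W_x^\alpha$ take values in a finite set $0=s_0<\dots<s_m$ containing $M^\alpha$. For each pair $x,y$ not contained in $\Gamma$ and each $1\le i,j\le m$, create two nodes $(x,y,i,j)$ and $(y,x,j,i)$. Join them by a bond that is open with probability
\[
1-\exp\big(-\lambda(s_i-s_{i-1})(s_j-s_{j-1})|x-y|^{-d\alpha}\big).
\]
For each $x$ and $i\ge1$ create a hyperedge, open with probability $\pr(W_x^\alpha=s_i\mid\xi,\,W_x^\alpha\le s_i)$, read as $0$ if undefined. It consists of $x$, all nodes $(x,y,i',j)$ with $i'\le i$, and a common target node if $(x,s_i^{1/\alpha})\in T$. The edges of $\Gamma$ are always open. The largest $s_i$ with an open hyperedge at $x$, or $0$ if there is none, has the law of $W_x^\alpha$. Given these values, the pairs $x,y$ are joined independently with probability $h(x,y)$. So Theorem~\ref{thm:KN} again gives \eqref{eq:rel}.

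\emph{Step 4: unreliable vertices.} Define a subgraph $H^-$ of $H_p$ as follows. In IGIRG, delete $\xi$. In SFP, resample each site of $\xi$ conditionally on not carrying a vertex of $A$, keeping the uniform variables that decide its edges. Then $H^-$ is independent of $\xi$. Say that $a\in\xi$ is \emph{reached} if $o\con a$ when $a$ alone is restored in $H^-$. If $o\con A$, then the first vertex of $\xi$ on a connecting path is reached. Conversely, every reached vertex is connected to $o$ in $H_p$.

Given $H^-$, the number of reached vertices is Poisson or a sum of independent indicators. Let $m$ be its mean, which also bounds its variance. Given $H^-$ and $a\in\xi$, whether $a$ is reached is independent of $\xi\setminus\{a\}$. By Markov's inequality, $a$ is unreliable with conditional probability at most $\sqrt\eps$. So the expected number of reached unreliable vertices is at most $\sqrt\eps\,m$. By the inequalities of Markov and Chebyshev, the probability that some vertex is reached but no reliable one is reached is at most
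\[
\min\{\sqrt\eps\,m,\ 4/m+2\sqrt\eps\}\le4\eps^{1/4}.
\]
Together with \eqref{eq:rel}, this gives $\pr(o\con A,\ o\ncon T)\le5\eps^{1/4}$.
\end{proof}

\end{document}
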